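\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\holim}{\operatorname{holim}}

\title[The cellularity criterion for fusion systems]
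{A short proof of the cellularity criterion for fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Carri\'on Santiago, Castellana and
Gavira-Romero: for a finite $p$-group $P$, the classifying space of a
saturated fusion system over $S$ is $BP$-cellular exactly when no proper
strongly closed subgroup of $S$ contains all homomorphic images of $P$. The
main step is to divide the subgroup decomposition, term by term, by a strongly
closed subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

Following E. Dror Farjoun \cite{DF} and W. Chach\'olski \cite{Cha}, a pointed
space is called \emph{$A$-cellular} when it can be assembled, up to weak
equivalence, from a pointed space $A$ by iterated pointed homotopy colimits.
We are concerned with the case in which $A$ is the classifying space of a
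finite $p$-group.
\medskip

For a finite group $G$, R. Flores and J. Scherer \cite{FS} related the
$B\Z/p$-cellularity of $BG^\wedge_p$ to fusion in a Sylow $p$-subgroup, and
used unitary representations to show that it can fail. R. Flores and R. Foote
\cite{FF} continued this study by means of the classification of finite groups
with a strongly closed $p$-subgroup. The question makes sense for any saturated
fusion system $\F$ over a finite $p$-group $S$, since $\F$ has a classifying
space $B\F$ by work of C. Broto, R. Levi and B. Oliver \cite{BLO} and of
A. Chermak \cite{Che}. In this generality it was settled by G. Carri\'on
Santiago, N. Castellana and A. Gavira-Romero \cite[Theorem 4.3]{CCG}. The
purpose of this paper is to give a simpler proof of their theorem.
\medskip

\noindent{\bf Theorem \ref{t:main}.}
{\it Let $\F$ be a saturated fusion system over $S$ and $P$ a finite
$p$-group. The space $B\F$ is $BP$-cellular exactly when $S$ is the only
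strongly $\F$-closed subgroup containing the image of every homomorphism
$P\to S$.}
\medskip

Both implications are statements about maps from $B\F$ to $\Sigma BP$-null
spaces and their kernels, in the sense of D. Notbohm \cite{Not}. To prove that
the condition is necessary, one needs such a map whose kernel is a prescribed
strongly closed subgroup $K$. In \cite[Theorem 3.8]{CCG} the target is the
completed classifying space of a wreath product of symmetric groups. The
Mackey formula shows that the $S$-set $S/K$ is fusion invariant, and the map is
then supplied by the realization theorem of N. Castellana and A. Libman
\cite[Theorem B]{CL}.

Our main observation is that no realization problem has to be solved. The space
$B\F$ is a completed homotopy colimit of spaces $BQ$ with $Q\le S$. Replacing
each $BQ$ by $B(Q/(Q\cap K))$ produces a space $Y_K$, together with an evident
map to it.
\medskip

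\noindent{\bf Theorem \ref{t:quotient}.}
{\it Let $K\le S$ be strongly $\F$-closed. The space $Y_K$ is $\Sigma BH$-null
for every finite $p$-group $H$, and the map $B\F\to Y_K$ has kernel $K$.}
\medskip

The reason is that strong closure makes the maps in the quotient diagram
injective on fundamental groups. The only tool required is the commutation of
$\map(BH,-)$ with homotopy colimits \cite[Proposition 4.2]{BLO}. This is no
additional prerequisite: it is the result from which \cite{BLO} deduce the
classification of maps $BH\to B\F$, and that classification is used in
\cite{CCG} as well. For $K=1$ our argument is the one in \cite[Section 4]{BLO},
and for $K$ normal in $\F$ the construction is close to the quotient of
B. Oliver and J. Ventura \cite{OV}.

For sufficiency we keep the plan of \cite{FS} and \cite{CCG}, which is to show
that Chach\'olski's map $r\colon B\F\to Z$ is null-homotopic by an argument in
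the style of W. Dwyer \cite[Theorem 1.4]{Dwy}. We shorten it by working with
$r$ itself instead of its $p$-completion. The restriction of $r$ to $BS$ is
then seen to be null before anything is known about $\pi_1Z$, and $\pi_1Z=1$
is an immediate consequence. This removes from the proof the completion of
Chach\'olski's fibration, both applications of \cite[Theorem 1.5]{Mil}, the
computation of $\pi_1B\F$ in \cite{BCGLO}, and all properties of the hyperfocal
subgroup.

No result of \cite{CCG} is assumed, and the steps we share with that paper are
proved again and marked as such. None of the results we quote in the proof
concerns strongly closed subgroups or the cellularity of $B\F$.
\medskip

{\bf Outline of this paper.} Sections \ref{s:fusion} and \ref{s:cellular}
contain the background on fusion systems and on cellular spaces. Kernels and
the spaces $Y_K$ are the subject of Section \ref{s:kernel}. The main theorem is
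deduced in Section \ref{s:main}.

\section{Classifying spaces of fusion systems}\label{s:fusion}

This section lists what we use about $B\F$. Throughout, $p$ is a prime and
$\F$ is a saturated fusion system over a finite $p$-group $S$. Spaces are
simplicial sets, tacitly replaced by Kan complexes when we map into them, and
``equivalence'' means weak equivalence. A map is \emph{null} if it is homotopic
to a constant map, and \emph{essential} otherwise. A pointed map between
connected spaces which is null is also null as a pointed map.

\begin{recollection}
The objects of $\F$ are the subgroups of $S$, and its morphisms are injective
homomorphisms. They include the conjugations by elements of $S$, and each
$\varphi\in\Hom_\F(Q,R)$ gives an isomorphism $Q\to\varphi(Q)$ in $\F$. The
saturation axioms \cite[Definition 1.2]{BLO} will enter only through quoted
results.

A subgroup is \emph{$\F$-centric} if every subgroup isomorphic to it in $\F$
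contains its own centralizer in $S$. These subgroups are the objects of the
\emph{orbit category} $\Orb$, whose morphism sets are
$\Inn(R)\backslash\Hom_\F(Q,R)$. This category is finite, and each of its
objects maps to $S$. We write $\Lin$ for the centric linking system of $\F$
\cite{BLO,Che}, and $\eta\colon|\Lin|\to|\Lin|^\wedge_p=B\F$ for the
Bousfield--Kan $p$-completion \cite{BK} of its nerve.
\end{recollection}

\begin{defi}
A \emph{$p$-diagram} is a functor from a small category to spaces, each of
whose values is equivalent to the classifying space of a finite $p$-group.
\end{defi}

\begin{theorem}\label{t:basic}
The classifying space has the following properties.
\begin{enumerate}[(a)]
\item \cite[Proposition 2.2]{BLO} There is a $p$-diagram $\tilde B$ on $\Orb$,
isomorphic in the homotopy category to $Q\mapsto BQ$, such that
$|\Lin|\simeq\hocolim_\Orb\tilde B$. We identify these two spaces, and let
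$\Theta$ be the composite $BS\simeq\tilde B(S)\to|\Lin|\to B\F$.
\item \cite[Proposition 1.12]{BLO} The map $\eta$ is a mod $p$ homology
equivalence, and $\Theta$ is surjective on fundamental groups.
\item \cite[Theorem 4.4(a),(b)]{BLO} If $H$ is a finite $p$-group, every map
$BH\to B\F$ is homotopic to $\Theta\circ B\alpha$ for some
$\alpha\in\Hom(H,S)$. If $\varphi\in\Hom_\F(Q,S)$, then
$\Theta\circ B\varphi\simeq\Theta|_{BQ}$.
\item \cite{Rag} The space $B\F$ is a stable retract of $BS$, so
$\tilde H_*(B\F;\Z[1/p])=0$.
\end{enumerate}
\end{theorem}

A category has \emph{bounded limits at $p$} if there is an integer $d$ such
that $\lim^i$ vanishes for $i>d$ on all contravariant functors from it to
$\Z_{(p)}$-modules.

\begin{theorem}[{\cite[Proposition 4.2]{BLO}}]\label{t:commute}
Let $H$ be a finite $p$-group, $I$ a finite category with bounded limits at
$p$, and $D$ a functor from $I$ to spaces. Suppose that, for all $H_0\le H$ and
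$i\in I$, the space $\map(BH_0,D(i))$ is $p$-complete and has finite mod $p$
cohomology in each degree. Then the natural map
\[
\bigl(\hocolim_I\map(BH,D)\bigr)^\wedge_p\longrightarrow
\map\bigl(BH,(\hocolim_I D)^\wedge_p\bigr)
\]
is an equivalence.
\end{theorem}

The hypotheses hold for every $p$-diagram on $\Orb$. Indeed, $\Orb$ has bounded
limits at $p$ by \cite[Corollary 3.4]{BLO}, and for a finite $p$-group $G$ the
space $\map(BH_0,BG)$ is equivalent to the finite disjoint union of the spaces
$BC_G(\rho(H_0))$, one for each conjugacy class of homomorphisms
$\rho\colon H_0\to G$.

The statement about $|\Orb|$ in the next lemma, with the same proof, is also
\cite[Proposition 1.13]{CCG}.

\begin{lemma}\label{l:acyclic}
The nerve $|\Orb|$ and the mapping cone of $\eta$ are $\Z_{(p)}$-acyclic.
\end{lemma}

\begin{proof}
List the isomorphism classes in $\Orb$ by increasing order of the subgroups.
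This filters the constant contravariant functor $\Z_{(p)}$ so that each
quotient is supported on the class of a single object $Q$. By
\cite[Proposition 3.2]{BLO}, the higher limits of that quotient are the groups
$\Lambda^*(\Out_\F(Q);\Z_{(p)})$ of Jackowski, McClure and Oliver. For a module
with trivial action these groups vanish in positive degrees
\cite[Proposition 6.1(i),(ii)]{JMO}. Hence
$H^i(|\Orb|;\Z_{(p)})=\lim^i\Z_{(p)}=0$ for $i>0$. As $|\Orb|$ is connected and
of finite type, it is $\Z_{(p)}$-acyclic.

Each $\tilde B(Q)$ is rationally acyclic, so $|\Lin|$ has the rational homology
of $|\Orb|$, which is that of a point. By Theorem \ref{t:basic}(b),(d), the
mapping cone of $\eta$ is acyclic both mod $p$ and rationally, and therefore
over $\Z_{(p)}$.
\end{proof}

\section{Cellular spaces and null spaces}\label{s:cellular}

This section translates cellularity into a question about null maps. Here $A$,
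$X$ and $Z$ are pointed connected spaces, and a subscript $0$ on a mapping
space denotes the component of the constant map.

\begin{defi}
The \emph{$A$-cellular} spaces form the smallest class of pointed spaces which
contains $A$ and is stable under equivalences and pointed homotopy colimits.
The space $Z$ is \emph{$\Sigma A$-null} if $\map_*(\Sigma A,Z)$ is
contractible. Equivalently, $\map_*(A,Z)_0$ is contractible, or again, the
inclusion of constant maps $Z\to\map(A,Z)_0$ is an equivalence.
\end{defi}

\begin{recollection}\label{r:cones}
Let $C$ be obtained from $X$ by attaching a cone on $A$ along one map in each
pointed homotopy class $A\to X$. Its nullification $P_{\Sigma A}C$ is a
$\Sigma A$-null space, obtained from $C$ by a transfinite process of attaching
cones on the spaces $\Sigma^nA$, $n\ge1$ (see \cite[Chapter 1]{DF}). Let
\[
r\colon X\longrightarrow P_{\Sigma A}C
\]
be the inclusion. By construction, the composite of $r$ with any map $A\to X$
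is null, and $r$ is surjective on fundamental groups. If $A$ and $X$ are
$\Z[1/p]$-acyclic, then so is $P_{\Sigma A}C$.
\end{recollection}

\begin{theorem}[{\cite[Theorem 20.5]{Cha}}]\label{t:chacholski}
The homotopy fiber of $r$ is $A$-cellular.
\end{theorem}

We need two formal facts, which are also used in \cite[Section 2]{CCG}.

\begin{prop}\label{p:criterion}
\leavevmode
\begin{enumerate}[(a)]
\item If $r$ is null, then $X$ is $A$-cellular.
\item Let $X$ be $A$-cellular and $Z$ be $\Sigma A$-null. If a pointed map
$f\colon X\to Z$ has null composite with every map $A\to X$, then $f$ is null.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The space $X$ is a retract of the homotopy fiber of $r$. It is thus the
mapping telescope of a self-map of an $A$-cellular space.

(b) Let $F$ be the homotopy fiber of $f$. The map $\map_*(A,X)\to\map_*(A,Z)$
lands in the contractible space $\map_*(A,Z)_0$. Hence
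$\map_*(U,F)\to\map_*(U,X)$ is an equivalence for $U=A$. This property of $U$
passes to pointed homotopy colimits, so it holds for $U=X$. The identity of $X$
therefore lifts to $F$, and $f$ is null.
\end{proof}

The last lemma of this section says that all nontrivial finite $p$-groups
define the same null spaces. It is known (compare \cite{Dwy,CDFS}), and we
include a short proof.

\begin{lemma}\label{l:all}
If $Z$ is $\Sigma BP$-null for one nontrivial finite $p$-group $P$, then it is
$\Sigma BQ$-null for every finite $p$-group $Q$.
\end{lemma}

\begin{proof}
Put $W=\Omega Z$, and let $\mathcal N$ be the class of pointed connected spaces
$U$ such that $Z$ is $\Sigma U$-null. This condition says that $\map_*(U,W)$ is
contractible, or equivalently that $W\to\map(U,W)$ is an equivalence. So
$\mathcal N$ is closed under retracts and contains all $BP$-cellular spaces.

Let $F\to E\to B$ be a fibration of connected spaces with $F\in\mathcal N$.
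Writing $E$ as the homotopy colimit of the fibers over the simplices of $B$
shows that $\map(B,W)\to\map(E,W)$ is an equivalence. Thus $E\in\mathcal N$ if
and only if $B\in\mathcal N$. We apply this to the fibration of reduced free
simplicial modules
\[
\tilde\Z[BP]\xrightarrow{\ p\ }\tilde\Z[BP]\longrightarrow
\tilde{\mathbb F}_p[BP].
\]
The space $\tilde\Z[BP]$ is equivalent to the infinite symmetric product of
$BP$, which is $BP$-cellular \cite[Corollary 4.A.2.1]{DF}. Hence $\mathcal N$
contains $\tilde{\mathbb F}_p[BP]\simeq\prod_{n\ge1}K(H_n(P;\Fp),n)$. Since
$H_1(P;\Fp)\ne0$, it contains the retract $B\Z/p$. Finally, a central subgroup
$T\le Q$ of order $p$ gives a fibration $BT\to BQ\to B(Q/T)$, and
$BQ\in\mathcal N$ follows by induction on $|Q|$.
\end{proof}

\section{Kernels of maps out of a classifying space}\label{s:kernel}

In this section we show that kernels are strongly closed, that they detect null
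maps, and that every strongly closed subgroup occurs as a kernel. The first two
facts both come from the following form of Zabrodsky's lemma (compare
\cite[Section 3]{Dwy}). Brackets denote free homotopy classes.

\begin{lemma}\label{l:descent}
Let $Z$ be connected and $\Sigma B\Z/p$-null, and let $D$ be a $p$-diagram on a
category $I$. The map $[|I|,Z]\to[\hocolim_ID,Z]$ is injective, and its image
consists of the classes which are null on every $D(i)$.

In particular, if $N$ is a normal subgroup of a finite $p$-group $Q$, then
$[B(Q/N),Z]\to[BQ,Z]$ is injective, and its image consists of the classes which
are null on $BN$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:all}, the inclusions of constant maps give an equivalence
\[
\map(|I|,Z)=\holim_{I^{\mathrm{op}}}Z\xrightarrow{\ \simeq\ }
\holim_{I^{\mathrm{op}}}\map(D,Z)_0 .
\]
The right-hand side is the union of those components of $\map(\hocolim_ID,Z)$
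whose maps are null on every $D(i)$. For the second statement, take for $I$ the
group $Q/N$, acting freely on $EQ/N\simeq BN$.
\end{proof}

\begin{defi}
A subgroup $K\le S$ is \emph{strongly $\F$-closed} if $\varphi(Q)\le K$
whenever $Q\le K$ and $\varphi\in\Hom_\F(Q,S)$.
\end{defi}

\begin{defi}\label{d:kernel}
Let $f\colon B\F\to Z$ be a map to a connected $\Sigma B\Z/p$-null space. We
say that $f$ \emph{kills} a subgroup $Q\le S$ if $f\circ\Theta|_{BQ}$ is null.
The \emph{kernel} $\ker(f)$ is the subgroup of $S$ generated by the subgroups
that $f$ kills.
\end{defi}

The next proposition shows that this is the kernel of Notbohm \cite{Not}.
Inductions like the one in its proof appear in \cite[Section 3]{FS} and
\cite[Section 3]{CFG}.

\begin{prop}\label{p:kernel}
Let $f$ be as in Definition \ref{d:kernel}. Then $\ker(f)$ is killed by $f$ and
is strongly $\F$-closed. If $\alpha\colon H\to S$ is a homomorphism of finite
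$p$-groups, then $f\circ\Theta\circ B\alpha$ is null if and only if
$\alpha(H)\le\ker(f)$.
\end{prop}

\begin{proof}
The family of killed subgroups is closed under passage to subgroups. By Theorem
\ref{t:basic}(c) it is closed under isomorphism in $\F$, and in particular
under conjugation. We prove by induction on $|Q|$ that a subgroup $Q$ generated
by killed subgroups is killed.

Write $Q=\langle Q_1,\dots,Q_d\rangle$ with each $Q_i$ killed and $d$ minimal.
We may assume $d\ge2$. Then $\langle Q_1,\dots,Q_{d-1}\rangle$ lies in a
maximal subgroup of $Q$, and maximal subgroups of a finite $p$-group are
normal. So its normal closure $N$ in $Q$ is proper, and $N$ is killed by
induction. By Lemma \ref{l:descent}, $f\circ\Theta|_{BQ}$ factors up to
homotopy through a map $g\colon B(Q/N)\to Z$. The homomorphism $Q_d\to Q/N$ is
surjective, and $g$ becomes null on $BQ_d$. By the injectivity in Lemma
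\ref{l:descent}, $g$ is null. Thus $Q$ is killed.

It follows that the killed subgroups are exactly the subgroups of $\ker(f)$,
which is therefore strongly $\F$-closed. Finally, Lemma \ref{l:descent} applied
to $H\to\alpha(H)$ shows that $f\circ\Theta\circ B\alpha$ is null if and only
if $\alpha(H)$ is killed.
\end{proof}

The following variant of \cite[Theorem 1.4]{Dwy} and \cite[Theorem 3.3]{CCG}
does not require the target to be $p$-complete.

\begin{theorem}\label{t:null}
Let $Z$ be simply connected, $\Z[1/p]$-acyclic and $\Sigma B\Z/p$-null. Every
map $f\colon B\F\to Z$ with $\ker(f)=S$ is null.
\end{theorem}

\begin{proof}
By the Hurewicz theorem modulo $p$-power torsion groups, each $\pi_nZ$ is a
$p$-power torsion group, hence a $\Z_{(p)}$-module. If $U$ is
$\Z_{(p)}$-acyclic, then $\tilde H^*(U;\pi_nZ)=0$ for all $n$, and every map
$U\to Z$ is null by obstruction theory. We use this for the two spaces of Lemma
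\ref{l:acyclic}.

By Proposition \ref{p:kernel}, $f\circ\eta$ is null on $\tilde B(S)$. It is
then null on every $\tilde B(Q)$, because $Q$ maps to $S$ in $\Orb$. By Lemma
\ref{l:descent}, $f\circ\eta$ factors up to homotopy through $|\Orb|$, so it is
null. Hence $f$ factors through the mapping cone of $\eta$, so $f$ is null too.
\end{proof}

We now construct a map with prescribed kernel. Let $K\le S$ be strongly
$\F$-closed, so that in particular $K$ is normal in $S$. For
$\varphi\in\Hom_\F(Q,R)$, strong closure applied to $\varphi$ and to
$\varphi^{-1}\colon\varphi(Q)\to Q$ gives
\begin{equation}\label{e:closed}
\varphi^{-1}(R\cap K)=Q\cap K .
\end{equation}
Thus $\varphi$ induces an \emph{injective} homomorphism
$Q/(Q\cap K)\to R/(R\cap K)$.

Let $Q\in\Orb$ and let $x$ be a vertex of $\tilde B(Q)$. Theorem
\ref{t:basic}(a) identifies $\pi_1(\tilde B(Q),x)$ with $Q$ up to an inner
automorphism, so $Q\cap K$ determines a normal subgroup $K_x$ of it. These
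subgroups correspond to each other under change of base point. In the
fundamental groupoid of $\tilde B(Q)$, identify two arrows $u,v\colon x\to y$
when $v^{-1}u\in K_x$, and let $D_K(Q)$ be the nerve of the quotient groupoid.
Then
\[
D_K(Q)\simeq B(Q/(Q\cap K)).
\]
By \eqref{e:closed}, the maps of the diagram $\tilde B$ respect these
identifications. So $D_K$ is a $p$-diagram on $\Orb$, all of its maps are
injective on fundamental groups, and the canonical maps $\tilde B(Q)\to D_K(Q)$
form a natural transformation. Passing to completed homotopy colimits gives
\[
q_K\colon B\F\longrightarrow Y_K:=(\hocolim_\Orb D_K)^\wedge_p .
\]
The space $Y_K$ is connected, and we give it the base point coming from $B\F$.

\begin{theorem}\label{t:quotient}
Let $K\le S$ be strongly $\F$-closed. The space $Y_K$ is $\Sigma BH$-null for
every finite $p$-group $H$. For $\alpha\in\Hom(H,S)$, the map
$q_K\circ\Theta\circ B\alpha$ is null if and only if $\alpha(H)\le K$. In
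particular, $\ker(q_K)=K$.
\end{theorem}

\begin{proof}
Write $\map(BH,D_K(Q))=M_0(Q)\sqcup M_1(Q)$, where $M_0(Q)$ consists of the
null maps and $M_1(Q)$ of the essential ones. As $D_K(Q)$ is aspherical, a map
$BH\to D_K(Q)$ is null exactly when it is trivial on $\pi_1$. The maps of $D_K$
are injective on $\pi_1$, so $M_0$ and $M_1$ are both subfunctors. Homotopy
colimits and $p$-completion preserve disjoint unions, and Theorem
\ref{t:commute} becomes an equivalence
\[
(\hocolim_\Orb M_0)^\wedge_p\ \sqcup\ (\hocolim_\Orb M_1)^\wedge_p
\xrightarrow{\ \simeq\ }\map(BH,Y_K).
\]

The inclusion of constant maps $D_K(Q)\to M_0(Q)$ is an equivalence, again by
asphericity. It identifies the first summand with $Y_K$, mapping to
$\map(BH,Y_K)$ by the inclusion of constant maps. Hence $Y_K\to\map(BH,Y_K)_0$
is an equivalence, that is, $Y_K$ is $\Sigma BH$-null.

The second summand must then map to the other components. So an essential map
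$BH\to D_K(S)$ is still essential in $Y_K$. Now $q_K\circ\Theta\circ B\alpha$
is the composite
\[
BH\xrightarrow{\ B\alpha\ }BS\longrightarrow B(S/K)\simeq D_K(S)
\longrightarrow Y_K .
\]
It is therefore null if and only if $H\to S/K$ is trivial.
\end{proof}

\section{Cellularity of the classifying space of a saturated fusion system}
\label{s:main}

We can now prove the criterion. Theorem \ref{t:quotient} gives one implication
and Theorem \ref{t:null} gives the other.

\begin{defi}
For a finite $p$-group $P$, let $Cl_\F(P)$ be the intersection of all strongly
$\F$-closed subgroups of $S$ that contain $\alpha(P)$ for every
$\alpha\in\Hom(P,S)$. It is itself strongly $\F$-closed.
\end{defi}

\begin{theorem}\label{t:main}
For every saturated fusion system $\F$ over a finite $p$-group $S$ and every
finite $p$-group $P$,
\[
B\F\text{ is $BP$-cellular}\quad\Longleftrightarrow\quad Cl_\F(P)=S .
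\]
\end{theorem}

\begin{proof}
Put $K=Cl_\F(P)$, and suppose that $B\F$ is $BP$-cellular. By Theorem
\ref{t:basic}(c), any map $BP\to B\F$ is homotopic to some
$\Theta\circ B\alpha$, and $\alpha(P)\le K$. By Theorem \ref{t:quotient}, its
composite with $q_K$ is null and $Y_K$ is $\Sigma BP$-null. Proposition
\ref{p:criterion}(b) shows that $q_K$ is null. Hence $S=\ker(q_K)=K$.

Conversely, suppose that $K=S$. If $P$ is trivial, then so is $S$, and
$B\F\simeq\ast\simeq BP$. Otherwise, let $r\colon B\F\to Z$ be the map of
Recollection \ref{r:cones} for $A=BP$ and $X=B\F$. The space $Z$ is
$\Sigma B\Z/p$-null by Lemma \ref{l:all}, and it is $\Z[1/p]$-acyclic by
Theorem \ref{t:basic}(d). The composite of $r$ with every map $BP\to B\F$ is
null. By Proposition \ref{p:kernel}, the strongly $\F$-closed subgroup
$\ker(r)$ thus contains every $\alpha(P)$, so $\ker(r)=S$ and $r\circ\Theta$ is
null. Both $r$ and $\Theta$ are surjective on fundamental groups, so $Z$ is
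simply connected. Now $r$ is null by Theorem \ref{t:null}, and $B\F$ is
$BP$-cellular by Proposition \ref{p:criterion}(a).
\end{proof}

The choices $P=S$ and $P=\Z/p^m$ recover two of the consequences drawn in
\cite[Corollary 4.4]{CCG}.

\begin{coro}
The space $B\F$ is always $BS$-cellular. It is $B\Z/p^m$-cellular exactly when
no proper strongly $\F$-closed subgroup of $S$ contains all elements of order
dividing $p^m$. \qed
\end{coro}

\begin{example}
Let $p=3$, let $\F$ be the fusion system of the dihedral group
$G=\Z/9\rtimes\Z/2$, and let $P=\Z/3$. Then $K=Cl_\F(P)$ has index $3$ in
$S=\Z/9$. The category $\Orb$ has the single object $S$, with automorphism
group $\Z/2$ acting on $\pi_1D_K(S)\cong\Z/3$ by inversion. Hence
$Y_K\simeq(B\Sigma_3)^\wedge_3$, and the map
$q_K\colon BG^\wedge_3\to(B\Sigma_3)^\wedge_3$ shows that $BG^\wedge_3$ is not
$B\Z/3$-cellular.
\end{example}

\end{document}
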